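\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Nu}{\mathcal{N}}
\newcommand{\Sal}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nab}{\tilde\nabla}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\rk}{rk}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Conformal infinitesimal rigidity\\ in arbitrary codimension}
\author{Claude}
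\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dajczer and Jimenez proved that a Euclidean submanifold of codimension at
most four with small conformal $s$-nullities is conformally infinitesimally
rigid. We remove the restriction on the codimension and find the optimal
bound for each $s$-nullity. The classical bound turns out to be the right
one precisely for $s\leq 5$. We do the same for the conformal rigidity
theorem of do Carmo and Dajczer. Both results rest on a sharp estimate for
the nullity of a symmetric flat bilinear form in any signature.
\end{abstract}

The subject of this paper is the local rigidity of Euclidean submanifolds in
conformal geometry. Cartan \cite{Ca} showed that a hypersurface of dimension
$n\geq 5$ is conformally rigid if all its principal curvatures have
multiplicity at most $n-3$. Do Carmo and Dajczer \cite{CD} introduced the
conformal $s$-nullities in order to extend this to codimension $p\leq 4$, and
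Silva \cite{Si} observed that their theorem also holds for $p=5$. The
infinitesimal counterpart, for $p\leq 4$, is due to Dajczer and Jimenez
\cite{DJ}. All of these extensions depend on a lemma about flat bilinear
forms which, by an example of Dajczer and Florit \cite{DF2}, fails in
signature $(6,6)$. Our purpose is to find what replaces that lemma, and with
it the rigidity theorems, in every codimension.
\vspace{1ex}

Throughout, $f\colon M^n\to\R^{n+p}$ is an isometric immersion of a connected
manifold, with normal bundle $N_fM$ and second fundamental form $\alpha$, and
$\nab$ is the Euclidean connection. Following \cite{DJ}, we call a vector
field $\T$ along $f$ a \emph{conformal infinitesimal bending} if
$$
\<\nab_X\T,f_*Y\>+\<f_*X,\nab_Y\T\>=2\rho\<X,Y\>
$$
for some function $\rho$, its \emph{conformal factor}, and all tangent
vectors $X,Y$. These are the variational fields of the variations of $f$ that
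are conformal to first order. When $\rho=0$ one speaks of an
\emph{infinitesimal bending}. The field $\T$ is \emph{trivial} if it locally
agrees along $f$ with a conformal Killing field of $\R^{n+p}$, and $f$ is
\emph{conformally infinitesimally rigid} if it has only trivial conformal
infinitesimal bendings. We call $f$ \emph{conformally rigid} if every
conformal immersion $M^n\to\R^{n+p}$ is the composition of $f$ with a
M\"obius transformation.

For a symmetric bilinear map $\gamma\colon V\times V\to W$, let $\Sal(\gamma)$
be the span of its values and let $\Nu(\gamma)=\{X\in V:\gamma(X,V)=0\}$.
For $1\leq s\leq p$, the \emph{conformal $s$-nullity} of $f$ at $x$ is
$$
\nu_s^c(x)=\max_{U,\,\zeta}\ \dim\Nu(\alpha_U-\<\,,\,\>\zeta).
$$
Here $U$ runs over the $s$-dimensional subspaces of $N_fM(x)$, the vector
$\zeta$ runs over $U$, and $\alpha_U$ is the $U$-component of $\alpha$.
\vspace{1ex}

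Every integer $s\geq 1$ can be written in exactly one way as
\begin{equation}\label{rb}
s=\binom r2+b,\qquad 1\leq b\leq r.
\end{equation}
We set
$$
\eps(s)=\binom{r-1}{3}+\binom{b-1}{2}
$$
and $\eps(0)=0$. This function grows like $(\sqrt2/3)s^{3/2}$, and its first
values are
$$
\begin{array}{c|ccccccccccc}
s&\leq 5&6&7&8&9&10&11&12&13&14&15\\ \hline
\eps(s)&0&1&1&1&2&4&4&4&5&7&10
\end{array}
$$
The following is our main result.

\begin{theorem}\label{main}
Let $f\colon M^n\to\R^{n+p}$, $n\geq 2p+3$, be an isometric immersion of any
codimension $p\geq 1$. If
\begin{equation}\label{hyp}
\nu_s^c\leq n-2s-1-\eps(s),\qquad 1\leq s\leq p,
\end{equation}
holds at every point, then $f$ is conformally infinitesimally rigid.
\end{theorem}

For $p\leq 4$ this is Theorem 3 in \cite{DJ}, and for $p=5$ it says that the
latter holds with unchanged hypotheses. Since \eqref{hyp} forces
$n\geq 2p+1+\eps(p)$, the assumption $n\geq 2p+3$ is redundant for $p\geq 9$.
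The theorem of do Carmo, Dajczer and Silva extends in the same way.

\begin{theorem}\label{finite}
An isometric immersion that satisfies the assumptions of Theorem \ref{main}
is conformally rigid.
\end{theorem}

None of the inequalities \eqref{hyp} can be relaxed, in any codimension, even
if all the others are kept.

\begin{theorem}\label{sharp}
Let $1\leq s\leq p$. For all sufficiently large $n$ there is an embedding
$f\colon\R^n\to\R^{n+p}$ such that, for the induced metric:
\begin{itemize}
\item[(i)] At every point $\nu_s^c=n-2s-\eps(s)$, while \eqref{hyp} holds for
all indices other than $s$.
\item[(ii)] No open piece of $f$ is conformally infinitesimally rigid.
\end{itemize}
Theorem \ref{finite} also becomes false if the bound on $\nu_s^c$ is raised
by one.
\end{theorem}

In particular, the conditions $n\geq 2p+3$ and $\nu_s^c\leq n-2s-1$ used in
\cite{CD} and \cite{DJ} imply rigidity, of either kind, if and only if
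$p\leq 5$.
\vspace{1ex}

The function $\eps$ comes from linear algebra. Let $W$ be a
finite-dimensional real vector space with a nondegenerate inner product. A
subspace is \emph{isotropic} if the inner product vanishes identically on it.
The \emph{Witt index} of $W$ is the largest dimension of such a subspace,
that is, the smaller entry of the signature. A symmetric bilinear form
$\gamma\colon V\times V\to W$ is \emph{flat} if
\begin{equation}\label{Phi}
\Phi(X,Y,Z,T)=\<\gamma(X,Y),\gamma(Z,T)\>
\end{equation}
is symmetric in all four arguments, and \emph{null} if $\Phi=0$.

\begin{theorem}\label{flat}
Let $\gamma\colon V^n\times V^n\to W$ be a symmetric flat bilinear form with
$\Sal(\gamma)=W$, where $W$ has Witt index $q$. Then
$$
\dim\Nu(\gamma)\geq n-\dim W-\eps(q).
$$
\end{theorem}

Equality is attained in every signature; see Remark \ref{equality}. The cases
$q\leq 5$ are the lemma mentioned above; see \cite{Mo}, \cite{CD}, \cite{DF}
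and Chapter 4 of \cite{DT}. Theorem \ref{flat} also removes the bound on the
codimension from the isometric rigidity results of \cite{CD} and \cite{DR};
see Corollary \ref{isometric}.

A flat form with $\Sal(\gamma)=W$ and $\Nu(\gamma)=0$ amounts to a graded
Gorenstein algebra with Hilbert function $(1,n,h,n,1)$, where $h=\dim W$.
Stanley \cite{St} found such an algebra with $n=13$ and $h=12$, and our
examples are built on his construction. The least possible $h$ for given $n$
was determined asymptotically in \cite{MNZ}, and for small $n$ in \cite{MZ}
and \cite{AMS}. Its value for $n=r+\binom{r+2}{3}$ is part of a conjecture in
\cite{BGIZ}, a proof of which is announced in the preprint \cite{Cp}. We do
not use these results, which take no account of the signature, but we borrow
from that subject the use of Macaulay's theorem. The new ingredient is the
construction of a large isotropic subspace in Proposition \ref{three}.

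\section{Flat bilinear forms}

This section is devoted to the proof of Theorem \ref{flat}. We begin with
some arithmetic.
\vspace{1ex}

For $s$ as in \eqref{rb} we write $r(s)=r$. Thus $r(s)$ is the least positive
integer $r$ with $s\leq\binom{r+1}{2}$. Set
$$
\mu(s)=2s+\eps(s),\qquad m(s)=\binom{r+1}{3}+\binom{b+1}{2},\qquad m(0)=0.
$$
Pascal's rule and the equality $s-r=\binom{r-1}{2}+b-1$ give
\begin{equation}\label{ident}
m(s)=m(s-1)+b,\quad \mu(s)=m(s)+r,\quad \eps(s)=m(s-r)-(s-r).
\end{equation}
By the first identity, $m(s)$ and $m(s)-s$ are nondecreasing. Since $s-r(s)$
is nondecreasing, so are $\eps$ and $\mu$.

\begin{lemma}\label{mac}
The following facts hold:
\begin{itemize}
\item[(i)] If $R=\bigoplus_iR_i$ is the quotient of a polynomial ring by a
homogeneous ideal, then $\dim R_3\leq m(\dim R_2)$.
\item[(ii)] If the first derivatives of the members of a vector space
$\mathcal C$ of cubic forms on $V$ span a space of dimension at most $\tau$,
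then $\dim\mathcal C\leq m(\tau)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part $(i)$ is Macaulay's theorem in degree two; see Theorem 4.2.10 in
\cite{BH}. For $(ii)$, consider the ring of differential operators on $V$
with constant coefficients. Let $I$ be the ideal generated by the homogeneous
operators of order two that annihilate all those first derivatives, and let
$R$ be the quotient. Then $\dim R_2\leq\tau$. Since $I_3$ annihilates
$\mathcal C$, we have $\dim\mathcal C\leq\dim R_3\leq m(\tau)$.
\end{proof}

In the rest of the section, $\gamma$ is as in Theorem \ref{flat} and $\Phi$
is given by \eqref{Phi}. We fix $X\in V$ such that
$\gamma_X=\gamma(X,\cdot)$ has the largest possible rank, and put
$$
K=\ker\gamma_X,\qquad L=\gamma_X(V),\qquad U=L\cap L^\perp.
$$
Part $(iii)$ of the next lemma goes back to Moore \cite{Mo}. It reflects the
first order variation of $K$ with $X$, whereas we will need that variation up
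to order three.

\begin{lemma}\label{chain}
The following facts hold:
\begin{itemize}
\item[(i)] Given $Y\in V$, there are linear maps $K\to V$, $Z\mapsto Z_i$,
$i\geq 0$, such that $Z_0=Z$ and $\gamma(X,Z_{i+1})=\gamma(Y,Z_i)$.
\item[(ii)] These maps satisfy $\<\gamma(X,Z_i),\gamma(X,Z'_j)\>=0$ for all
$Z,Z'\in K$ and $i,j\geq 0$.
\item[(iii)] $\gamma(K,V)\subset U$ and $\gamma(K,K)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V'$ be a complement of $K$ in $V$. For small $t$ the map $\gamma_{X-tY}$
is injective on $V'$, and hence $\gamma_{X-tY}(V')=\gamma_{X-tY}(V)$ by the
choice of $X$. Thus for each $Z\in K$ there is a unique $Z(t)\in Z+V'$ with
$$
\gamma(X-tY,Z(t))=0.
$$
It is linear in $Z$, analytic in $t$ by Cramer's rule, and $Z(0)=Z$.
Expanding $Z(t)=\sum_it^iZ_i$ gives $(i)$.

For $i\geq 1$, part $(i)$ and the symmetry of $\Phi$ yield
$$
\Phi(X,Z_i,X,Z'_j)=\Phi(Y,Z_{i-1},X,Z'_j)=\Phi(X,Z_{i-1},X,Z'_{j+1}).
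$$
After $i$ steps we reach $\Phi(X,Z,X,Z'_{i+j})$, which vanishes because
$Z\in K$. This proves $(ii)$.

Let $Z,Z'\in K$ and $Y,T\in V$. Then $\gamma(Y,Z)=\gamma(X,Z_1)\in L$ and
$\<\gamma(Y,Z),\gamma(X,T)\>=\Phi(X,Z,Y,T)=0$. Hence $\gamma(Y,Z)\in U$.
As $U$ is isotropic, we obtain
$$
\<\gamma(Z,Z'),\gamma(Y,T)\>=\<\gamma(Z,Y),\gamma(Z',T)\>=0,
$$
and $\gamma(Z,Z')=0$ follows from $\Sal(\gamma)=W$.
\end{proof}

\begin{proposition}\label{three}
Assume that $\Nu(\gamma)=0$ and $d=\dim K>0$, and set $\tau=\dim U$. Then
there is an integer $k\geq 1$ such that
$$
d\leq m(\tau),\qquad d\leq\binom{k+2}{3},\qquad \tau+k+1\leq q.
$$
\end{proposition}

\begin{proof}
To each $Z\in K$ we associate the cubic form $c_Z(Y)=\Phi(Z,Y,Y,Y)$ on $V$.
If $c_Z=0$, polarization shows that $\gamma(Z,V)$ is orthogonal to
$\Sal(\gamma)=W$, and so $Z\in\Nu(\gamma)=0$. Hence these cubics form a space
of dimension $d$. The derivative of $c_Z$ in the direction $T$ is the
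quadratic form
$$
Y\mapsto 3\<\gamma(Z,T),\gamma(Y,Y)\>,
$$
where $\gamma(Z,T)\in U$ by Lemma \ref{chain}. Thus the first inequality
follows from Lemma \ref{mac}.

Define a polynomial map $c\colon V\to K^*$ by $c(Y)(Z)=c_Z(Y)$, and let $k$
be the maximal rank of its differential. The conditions that $dc_Y$ has rank
$k$ and that $c(Y)\neq 0$ both hold on open dense sets. Fix $Y$ satisfying
both. Since $dc_Y(Y)=3c(Y)\neq 0$, there is a $k$-dimensional subspace
$P\subset V$ that contains $Y$ and is complementary to $\ker dc_Y$. By the
constant rank theorem, $c$ maps a neighborhood of $Y$ into a $k$-dimensional
submanifold of $K^*$, and $c|_P$ is a local diffeomorphism at $Y$ into that
submanifold. Therefore $c(\Omega)\subset c(P)$ for some neighborhood $\Omega$
of $Y$ in $V$. If $c_Z$ vanishes on $P$, it then vanishes on $\Omega$, and
hence $Z=0$. Thus $K$ embeds in the space of cubic forms on $P$, which is the
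second inequality.

For the same $Y$, take the maps given by Lemma \ref{chain} and let
$$
E=U+\spa\{\gamma(X,Z_2),\gamma(X,Z_3):Z\in K\}\subset L.
$$
This subspace is isotropic by part $(ii)$ of that lemma and because
$U\perp L$. The linear map $\lambda\colon L\to V^*$ given by
$\lambda(\xi)(T)=\<\xi,\gamma(X,T)\>$ has kernel $U$. Hence
$$
q\geq\dim E=\tau+\dim\lambda(E).
$$
Using part $(i)$ of the lemma twice, we have
$$
\lambda(\gamma(X,Z_2))(T)=\Phi(X,X,Z_2,T)=\Phi(Y,Y,Z,T)
=\tfrac13\,dc_Y(T)(Z).
$$
As $Z$ varies, these linear forms fill the image of the transpose of $dc_Y$,
which has dimension $k$. All of them vanish at $T=X$, since $\gamma(X,Z)=0$.
On the other hand,
$$
\lambda(\gamma(X,Z_3))(X)=\Phi(X,X,X,Z_3)=\Phi(Y,Y,Y,Z)=c(Y)(Z),
$$
and this is nonzero for some $Z\in K$. Thus $\dim\lambda(E)\geq k+1$, which
gives the third inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
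Passing to $V/\Nu(\gamma)$, we may assume that $\Nu(\gamma)=0$. Set
$d=\dim K$ and $\tau=\dim U$. From $U\subset L^\perp$ we get
$n-d=\dim L\leq\dim W-\tau$. Hence it suffices to show that
$$
d-\tau\leq\eps(q).
$$
This is clear if $d=0$. Otherwise Proposition \ref{three} applies, and in
particular $q\geq 1$. Let $r=r(q)$. If $\tau\leq q-r$, then \eqref{ident}
gives
$$
d-\tau\leq m(\tau)-\tau\leq m(q-r)-(q-r)=\eps(q).
$$
If $\tau>q-r$, then $k\leq q-\tau-1\leq r-2$, and therefore
$d\leq\binom r3$. Since $q-r\geq\binom{r-1}{2}$, we conclude that
\[
d-\tau<\binom r3-\binom{r-1}{2}=\binom{r-1}{3}\leq\eps(q).\qedhere
\]
\end{proof}

\section{The rigidity theorems}

Here we derive Theorems \ref{main} and \ref{finite} from a single pointwise
statement. Its proof follows the scheme of \cite{CD} and \cite{DJ}, with
Theorem \ref{flat} as the algebraic input. The way of excluding the case
$\ell=0$ below can be found in \cite{Si2}.

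\begin{proposition}\label{null}
Let $f\colon M^n\to\R^{n+p}$, $n\geq 2p+3$, satisfy \eqref{hyp} at $x$. Let
$\theta\colon T_xM\times T_xM\to W$ be a symmetric flat bilinear form, where
$W$ has signature $(p+1,p+1)$. If there is a linear map
$\pi\colon W\to N_fM(x)\oplus\R$ with $\pi\circ\theta=(\alpha,\<\,,\,\>)$,
then $\theta$ is null.
\end{proposition}

\begin{proof}
Set $S=\Sal(\theta)$, $S_0=S\cap S^\perp$, $\ell=\dim S_0$ and $s=p+1-\ell$.
The inner product induced on $\bar W=S/S_0$ is nondegenerate, and $\theta$
induces a symmetric flat bilinear form $\gamma$ with $\Sal(\gamma)=\bar W$.
Since $S\subset S_0^\perp$, we have $\dim\bar W\leq 2s$. Hence the Witt index
of $\bar W$ is at most $s$.

Suppose that $\theta$ is not null. Then $\bar W\neq 0$, and so $s\geq 1$.
If $\ell=0$, then $\gamma=\theta$ satisfies $\gamma(Z,Z)\neq 0$ for all
$Z\neq 0$, as one sees by applying $\pi$. Part $(iii)$ of Lemma \ref{chain}
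then gives $K=0$, and thus $n\leq\dim\bar W\leq 2p+2$, contrary to our
assumption. Therefore $1\leq s\leq p$.

By Theorem \ref{flat} and \eqref{hyp}, the subspace $\Delta=\Nu(\gamma)$
satisfies
\begin{equation}\label{Delta}
\dim\Delta\geq n-2s-\eps(s)\geq\nu_s^c(x)+1.
\end{equation}
We have $\theta(\Delta,T_xM)\subset S_0$ and $\dim\pi(S_0)\leq\ell$. Choose an
$s$-dimensional subspace $E$ of the Euclidean space $N_fM(x)\oplus\R$
orthogonal to $\pi(S_0)$. Then
$$
\<\alpha(Z,Y),\eta\>+a\<Z,Y\>=0
$$
for all $(\eta,a)\in E$, $Z\in\Delta$ and $Y\in T_xM$. Since $\Delta\neq 0$,
here $\eta=0$ implies $a=0$. Thus $E=\{(\eta,-\<\eta,\zeta\>):\eta\in U\}$
for an $s$-dimensional subspace $U\subset N_fM(x)$ and some $\zeta\in U$.
It follows that $\Delta\subset\Nu(\alpha_U-\<\,,\,\>\zeta)$, in contradiction
with \eqref{Delta}.
\end{proof}

Given a conformal infinitesimal bending $\T$ of $f$ with conformal factor
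$\rho$, consider as in \cite{DJ} the symmetric tensors
$$
\beta(X,Y)=(\nab_X\nab_Y\T-\nab_{\nabla_XY}\T)_{N_fM}-\rho\,\alpha(X,Y)
$$
and
\begin{equation}\label{theta}
\theta=(\alpha+\beta,\ \<\,,\,\>+\hess\rho,\ \alpha-\beta,\
\<\,,\,\>-\hess\rho).
\end{equation}
The second takes values in $(N_fM\oplus\R)\oplus(N_fM\oplus\R)$. We give this
bundle the natural inner product on the first summand and its negative on the
second, so that the signature is $(p+1,p+1)$.

\begin{proposition}\label{DJ}
In any codimension, the following facts hold:
\begin{itemize}
\item[(i)] The form $\theta$ in \eqref{theta} is flat at every point.
\item[(ii)] If $n\geq 4$, and at every point $\theta$ is null and
$\nu_1^c\leq n-3$, then $\T$ is trivial.
\end{itemize}
\end{proposition}

\begin{proof}
See Propositions 12 and 16 of \cite{DJ}, numbered as in the arXiv version.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
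Let $\T$ be a conformal infinitesimal bending of $f$. Proposition \ref{null}
applies at every point to the flat form \eqref{theta}, with
$\pi(\xi,a,\xi',a')=\frac12(\xi+\xi',a+a')$. Hence $\theta$ is null
everywhere. We have $n\geq 5$, and \eqref{hyp} for $s=1$ reads
$\nu_1^c\leq n-3$. Thus $\T$ is trivial by Proposition \ref{DJ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
As in \cite{CD}, we work in the light cone; see Chapter 9 of \cite{DT}. Write
Lorentz space as the orthogonal sum $\Les^{n+p+2}=\R^{n+p}\oplus\spa\{v,w\}$,
where $v,w$ are light-like and $\<v,w\>=1$. Then
$\Psi(y)=v+y-\frac12\|y\|^2w$ embeds $\R^{n+p}$ isometrically in the light
cone. Let $g\colon M^n\to\R^{n+p}$ be an immersion that induces the metric
$\varphi^2\<\,,\,\>$, where $\varphi>0$. Then $F=\Psi\circ f$ and
$G=\varphi^{-1}\Psi\circ g$ are isometric immersions into $\Les^{n+p+2}$.
Their position vectors are light-like parallel normal fields, and their
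second fundamental forms satisfy
\begin{equation}\label{position}
\<\alpha^F,F\>=\<\alpha^G,G\>=-\<\,,\,\>.
\end{equation}
Identifying $N_fM$ with $\Psi_*N_fM$, we also have
$$
N_FM=N_fM\oplus\spa\{w,F\},\qquad\alpha^F=\alpha-\<\,,\,\>w.
$$

Endow $N_fM\oplus N_GM$ with the difference of the two inner products, which
has signature $(p+1,p+1)$. By the Gauss equations, $\theta=(\alpha,\alpha^G)$
is flat. Proposition \ref{null} with $\pi(\xi,\eta)=(\xi,-\<\eta,G\>)$ shows
that $\theta$ is null, and so $\dim\Sal(\theta)\leq p+1$. Since $\nu_1^c<n$,
the values of $(\alpha,\<\,,\,\>)$ span $N_fM\oplus\R$. Hence $\pi$ is
injective on $\Sal(\theta)$, and $\Sal(\alpha^F)=N_fM\oplus\spa\{w\}$.
Consequently, every linear relation among values of $\alpha^F$ is satisfied
by the corresponding values of $\alpha^G$, and there is a unique smooth
bundle map $J\colon N_FM\to N_GM$ with
$$
J\alpha^F=\alpha^G,\qquad JF=G.
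$$
It is an isometry, by \eqref{position} and because $\theta$ is null.

We claim that $J$ is parallel. The tensor
$D_X\xi=J^{-1}\nabla^\perp_XJ\xi-\nabla^\perp_X\xi$ is skew-symmetric in
$\xi$, and $D_XF=0$. By the Codazzi equations of $F$ and $G$, the expression
$$
\<D_{X_1}\alpha^F(X_2,X_3),\alpha^F(X_4,X_5)\>
$$
is symmetric in $X_1,X_2,X_3$. It changes sign when the pairs $(X_2,X_3)$ and
$(X_4,X_5)$ are exchanged, and hence it is also symmetric in $X_1,X_4,X_5$.
It is then symmetric in all five arguments, and the change of sign forces it
to vanish. Since $N_FM=\Sal(\alpha^F)\oplus\spa\{F\}$, we get $D=0$, as
claimed.

By the Gauss and Weingarten formulas, the orthogonal transformation
$O=G_*F_*^{-1}\oplus J$ of $\Les^{n+p+2}$ is constant on $M^n$, and
$G=JF=OF$. On the set of light-like lines, which $\Psi$ identifies with
$\R^{n+p}\cup\{\infty\}$, it induces a M\"obius transformation $\psi$ with
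$g=\psi\circ f$.
\end{proof}

The \emph{$s$-nullity} $\nu_s$ is defined like $\nu_s^c$, but with $\zeta=0$.
For $p\leq 5$, the two assertions below are due to do Carmo and Dajczer
\cite{CD} and to Dajczer and Rodr\'iguez \cite{DR}, respectively. The passage
from the first to the second is a classical device; see \cite{DT}.

\begin{corollary}\label{isometric}
Assume that $f\colon M^n\to\R^{n+p}$ satisfies $\nu_s\leq n-2s-1-\eps(s)$ at
every point for all $1\leq s\leq p$. Then every isometric immersion
$g\colon M^n\to\R^{n+p}$ is congruent to $f$, and every infinitesimal bending
of $f$ is locally the restriction of a Killing field.
\end{corollary}

\begin{proof}
The form $\theta=(\alpha,\alpha^g)$ is flat in signature $(p,p)$. Define
$S_0$, $\ell$ and $\Delta$ as in the proof of Proposition \ref{null}, and let
$s=p-\ell$. If $\theta$ is not null, then $1\leq s\leq p$ and
$\dim\Delta\geq n-2s-\eps(s)$ by Theorem \ref{flat}. But $\alpha(\Delta,TM)$
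lies in the projection of $S_0$ to $N_fM$, which has codimension at least
$s$. Thus $\nu_s\geq\dim\Delta$, a contradiction. Hence $\theta$ is null.
Since $\nu_1<n$, we have $\Sal(\alpha)=N_fM$, and so $\alpha^g=J\alpha$ for a
bundle isometry $J$. It is parallel by the argument just given, and therefore
$g$ is congruent to $f$.

If $\T$ is an infinitesimal bending, then $f\pm h\T$ are immersions that
induce the same metric for each $h\in\R$. The $s$-nullities are upper
semicontinuous, so $f+h\T$ satisfies our assumptions near a given point for
small $h\neq 0$. There we have $f-h\T=O(f+h\T)+y_0$, with $O$ orthogonal and
$y_0$ constant. That is,
$$
h(I+O)\T=(I-O)f-y_0.
$$
If $O^tu=-u$, this shows that $\<f,u\>$ is constant, and then $u=0$ because
$\nu_1<n$. Hence $I+O$ is invertible, and the result follows since
$(I+O)^{-1}(I-O)$ is skew-symmetric.
\end{proof}

\section{Optimality of the bounds}

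In this last section we construct the submanifolds in Theorem \ref{sharp} as
graphs of quadratic maps. The underlying flat forms come from trivial
extensions of graded algebras, as in \cite{St}; compare also \cite{DF2}. The
additional work consists in controlling all the conformal nullities.
\vspace{1ex}

For $s$ as in \eqref{rb}, consider the graded algebra
$$
R=R(s)=\R[x_1,\ldots,x_r]/(x_jx_r:b<j\leq r),
$$
which is the polynomial ring if $b=r$. Counting monomials gives
$$
\dim R_1=r,\qquad\dim R_2=s,\qquad\dim R_3=m(s).
$$
For a subspace $U\subset R_2$, let $\kappa(U)$ be the codimension in $R_1$ of
$\{a\in R_1:aU=0\}$.

\begin{lemma}\label{ring}
The following facts hold:
\begin{itemize}
\item[(i)] $m(t)+m(t')\leq m(t+t'-1)+1$ for all $t,t'\geq 1$.
\item[(ii)] If $U\subset R_2$ has dimension $t\geq 1$, then
$\dim R_1U\geq m(s)-m(s-t)$ and $\kappa(U)\geq r(t)$. If $b=r$, then
$\kappa(U)=r$.
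\end{itemize}
\end{lemma}

\begin{proof}
Write $R(t)$ and $R(t')$ in two sets of variables that have only $x_1$ in
common. Their monomial bases share only $x_1^2$ in degree two and only
$x_1^3$ in degree three. We obtain $m(t)+m(t')-1$ cubic monomials whose
derivatives lie in the span of $t+t'-1$ quadratic ones. Now $(i)$ follows
from part $(ii)$ of Lemma \ref{mac}.

The first inequality in $(ii)$ is Macaulay's theorem for $R/(U)$. If $b=r$,
then $R$ is a domain and $\kappa(U)=r\geq r(t)$. Assume that $b<r$. Then
multiplication by $x_r$ maps $\R[x_1,\ldots,x_b]$ isomorphically onto $x_rR$.
If $U\subset x_rR_1$, it follows that $t\leq b$ and that no nonzero linear
form in $x_1,\ldots,x_b$ annihilates $U$. Hence
$\kappa(U)\geq b\geq t\geq r(t)$. If $U\not\subset x_rR_1$, a linear form
that annihilates $U$ is a multiple of $x_r$, because $R/(x_r)$ is a domain.
Then either $\kappa(U)=r\geq r(t)$, or $\kappa(U)=r-1$ and $x_rU=0$. In the
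latter case
$$
t\leq s-\dim x_rR_2=s-\binom{b+1}{2}\leq\binom r2,
$$
and thus $r(t)\leq r-1$.
\end{proof}

The \emph{rank} $\rk\Uc$ of a vector space $\Uc$ of real-valued symmetric
bilinear forms is the codimension of the common kernel of its members.

\begin{proposition}\label{forms}
For each $s\geq 1$ there are $2s$ linearly independent symmetric bilinear
forms $A_1,\ldots,A_s,B_1,\ldots,B_s$ on a real vector space $V$ of dimension
$\mu(s)$ such that:
\begin{itemize}
\item[(i)] $\Phi=\sum_i(A_i\otimes B_i+B_i\otimes A_i)$ is symmetric in its
four arguments.
\item[(ii)] $\Ac=\spa\{A_1,\ldots,A_s\}$ has rank $\mu(s)$.
\item[(iii)] Every subspace of $\Ac$ of dimension $t$, $1\leq t<s$, has rank
at least $\mu(t)+1$.
\end{itemize}
\end{proposition}

\begin{proof}
Assume first that $b\geq 2$ or $s=1$. The space $V=R_1\oplus R_3^*$ has
dimension $r+m(s)=\mu(s)$. Let $e_1,\ldots,e_s$ be a basis of $R_2$ with dual
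basis $e^1,\ldots,e^s$. For vectors $v_j=(a_j,\phi_j)\in V$ define
$$
A_i(v_1,v_2)=\phi_1(a_2e_i)+\phi_2(a_1e_i),\qquad B_i(v_1,v_2)=e^i(a_1a_2).
$$
Then
$$
\Phi(v_1,v_2,v_3,v_4)=\phi_1(a_2a_3a_4)+\phi_2(a_1a_3a_4)
+\phi_3(a_1a_2a_4)+\phi_4(a_1a_2a_3),
$$
which proves $(i)$. Let $\Uc$ be the image of a subspace $U\subset R_2$ of
dimension $t\geq 1$ under the linear map $e_i\mapsto A_i$. Its common kernel
consists of the pairs $(a,\phi)$ with $aU=0$ and $\phi(R_1U)=0$. By Lemma
\ref{ring},
\begin{equation}\label{rank}
\rk\Uc=\dim R_1U+\kappa(U)\geq m(s)-m(s-t)+\kappa(U).
\end{equation}
This is positive, so the $A_i$ are independent. They vanish on
$R_1\times R_1$, where the $B_i$ are independent, and hence all $2s$ forms
are independent. For $t=s$ we get $(ii)$ from \eqref{rank}. For $t<s$, Lemma
\ref{ring} and \eqref{ident} give
$$
m(s)-m(s-t)\geq m(s)-m(s-1)-1+m(t)=m(t)+b-1.
$$
Thus $\rk\Uc\geq\mu(t)+b-1$, which yields $(iii)$.

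Now assume that $b=1$ and $s\geq 2$. Then $R(s-1)$ is the polynomial ring in
$r-1$ variables, the first case applies to $s-1$, and $\mu(s)=\mu(s-1)+2$.
Let $A'_i,B_i$, $1\leq i\leq s-1$, be the forms so obtained on a space $V'$.
On $\C=\R^2$ take $A'_s(z,z')=\operatorname{Re}(zz')$ and
$B_s(z,z')=\operatorname{Im}(zz')$. Extend all of them by zero to
$V=V'\oplus\C$, and set
$$
A_1=A'_1+B_s,\qquad A_s=A'_s-B_1,\qquad A_i=A'_i\quad(1<i<s).
$$
The forms $A_i,B_i$ are independent. The two added terms cancel in $\Phi$,
which is therefore the sum of the symmetric tensor on $V'$ and
$\operatorname{Im}(z_1z_2z_3z_4)$. Hence $(i)$ holds.

Let $\Uc\subset\Ac$ have dimension $t\geq 1$. If $\Uc$ is contained in
$\spa\{A_i:1<i<s\}$, then $t<s-1$ and $\rk\Uc\geq\mu(t)+1$ by the first case.
Otherwise some member of $\Uc$ restricts on $\C$ to a nonzero combination of
$A'_s$ and $B_s$, and any such combination is nondegenerate. As the forms are
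block diagonal, we get
$$
\rk\Uc=2+\rk\Uc',
$$
where $\Uc'$ is the restriction of $\Uc$ to $V'$. The space $\Uc'$ has
dimension $t$ and contains a $(t-1)$-dimensional subspace of
$\spa\{A'_1,\ldots,A'_{s-1}\}$. If $t=s$, this gives $(ii)$. If $t=1$, then
$\rk\Uc\geq 3=\mu(1)+1$. If $1<t<s$, then \eqref{rank} for $s-1$ and Lemma
\ref{ring} give
$$
\rk\Uc'\geq m(s-1)-m(s-t)+r-1\geq m(t)-1+r(t)=\mu(t)-1,
$$
and $(iii)$ follows.
\end{proof}

\begin{remark}\label{equality}
Take $s=q$ and give $\R^q\oplus\R^q$ the inner product that pairs the two
summands. Then $\gamma=(A_1,\ldots,A_q,B_1,\ldots,B_q)$ is flat, its values
span the target, $\Nu(\gamma)=0$ and $\dim V=2q+\eps(q)$. Hence equality
holds in Theorem \ref{flat}. The remaining signatures are reached by direct
sums with the form $(z,z')\mapsto zz'$ on $\R$.

The proof of Theorem \ref{flat} is equally valid over $\C$, where
$q=\lfloor\dim W/2\rfloor$. Apply it to the product of linear forms in a
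standard graded Artinian Gorenstein $\C$-algebra with Hilbert function
$(1,n,h,n,1)$. The result is
$$
n\leq h+\eps(\lfloor h/2\rfloor).
$$
For every $h\geq 1$, equality holds for the apolar algebra of the quartic
$\Phi$ of one of the forms just described.
\end{remark}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $V$, $A_i$, $B_i$ and $\Phi$ be given by Proposition \ref{forms}. Notice
that $\Phi\neq 0$, since the $2s$ forms are independent. Set $k=\mu(p)+1$.
For $n\geq\mu(s)+(p-s+1)k$, write
$$
\R^n=V\oplus V_{s+1}\oplus\cdots\oplus V_p\oplus V_0
$$
with $\dim V_j=k$ for $s<j\leq p$ and $\dim V_0\geq k$. For $j>s$ let $A_j$
be a positive definite form on $V_j$. Extend all forms by zero to $\R^n$, and
define
$$
f(u)=\big(u,\tfrac12A_1(u,u),\ldots,\tfrac12A_p(u,u)\big).
$$

At any point, a normal vector $\xi$ is determined by its last $p$ coordinates
$\xi_1,\ldots,\xi_p$, which are arbitrary, and
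$\<\alpha,\xi\>=\sum_i\xi_iA_i$. Thus the $t$-dimensional normal subspaces
$U$ correspond to the $t$-dimensional subspaces $\Uc$ of
$\spa\{A_1,\ldots,A_p\}$. Let $\zeta\in U$ and
$\Delta=\Nu(\alpha_U-\<\,,\,\>\zeta)$. If $\zeta\neq 0$, then $\Delta$ is
orthogonal to $V_0$ in the induced metric, because $V_0\subset\Nu(\alpha)$.
Hence $\Delta$ has codimension at least $k\geq\mu(t)+1$. If $\zeta=0$, the
codimension of $\Delta$ is $\rk\Uc$. This is at least $k$ if
$\Uc\not\subset\Ac$, at least $\mu(t)+1$ if $\Uc$ is a proper subspace of
$\Ac$, and equal to $\mu(s)$ if $\Uc=\Ac$. This proves $(i)$.

Let $Q\colon\R^n\to\R^n$ be the nonzero cubic map defined by
$Q(u)\cdot Y=\Phi(u,u,u,Y)$, where the dot is the standard inner product, and
set
$$
\T(u)=\big(-\tfrac16Q(u),\tfrac12B_1(u,u),\ldots,\tfrac12B_s(u,u),
0,\ldots,0\big).
$$
The symmetry of $\Phi$ gives
$$
\<\nab_Y\T,f_*Y\>=-\tfrac12\Phi(u,u,Y,Y)+\sum_{i=1}^sA_i(u,Y)B_i(u,Y)=0.
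$$
Hence $\T$ is a conformal infinitesimal bending with $\rho=0$. Suppose that
on some open set it agrees along $f$ with a conformal Killing field. By
Liouville's theorem, that field has the form
$$
y\mapsto(\<y,v\>+\lambda)y-\tfrac12\|y\|^2v+Cy+y_0
$$
with $C$ skew-symmetric. Its conformal factor $\<y,v\>+\lambda$ must vanish
along that piece of $f$. Since $A_1,\ldots,A_p$ are independent, no open
piece of $f$ lies in a hyperplane, and so $v=0$ and $\lambda=0$. Then
$\T=Cf+y_0$ has degree at most two, contradicting $Q\neq 0$. This proves
$(ii)$.

For the last assertion, consider the immersions $f_\pm=f\pm h\T$, which
induce the same metric. The conformal nullities are upper semicontinuous
functions of the $2$-jet of an immersion. Indeed, Grassmannians are compact,
and $\zeta=\alpha_U(Y,Y)$ for any unit vector
$Y\in\Nu(\alpha_U-\<\,,\,\>\zeta)$, so that $\zeta$ stays bounded. Hence, for
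small $h\neq 0$, the conformal nullities of $f_+$ do not exceed those of $f$
on a ball around the origin.

Suppose that $f_-=\psi\circ f_+$ on this ball for a M\"obius transformation
$\psi$. Then the dilation factor of $\psi$ equals $1$ on the image of $f_+$,
which contains line segments parallel to $V_0$. The dilation factor of a
M\"obius transformation is either constant or a multiple of
$\|y-y_0\|^{-2}$, and the latter is not constant on any segment. Thus $\psi$
is a rigid motion. The terms of degree one in $f_-=\psi\circ f_+$ show that
its linear part is the identity on $\R^n\times\{0\}$. The terms of degree
three then give $Q=-Q$, a contradiction. Hence $f_+$ is not conformally rigid
on the ball.
\end{proof}

We end with two variants of the construction.

\begin{examples}
$(i)$ For $p=6$, the conditions $\nu_t^c\leq n-2t-1$ fail to give conformal
infinitesimal rigidity already when $n=2p+3=15$. Take $s=p=6$ and
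$\dim V_0=2$ above, so that $R=\R[x_1,x_2,x_3]$ and $\dim V=13$. The bending
$\T$ is nontrivial as before, and only the estimate of $\dim\Delta$ for
$\zeta\neq 0$ needs a new argument. The form $\<\alpha,\zeta\>$ is positive
definite on $\Delta$ and restricts to zero on $R_3^*\oplus V_0$. Hence
$\Delta$ projects injectively to $R_1$ and $\dim\Delta\leq 3$, which suffices
for $t\leq 5$. If $t=6$, then $\Delta=0$. Indeed, a nonzero $Y\in\Delta$ would
have a nonzero $R_1$-component, and then $\alpha(Y,\cdot)$ would have rank
six rather than one.
\vspace{1ex}

\noindent $(ii)$ Take $s=p$ and $\dim V_0>k$, and add to $A_1$ the square of
a coordinate of $V_0$. This raises the rank of $\Ac$ by one and lowers the
rank of none of its subspaces. Hence the graph satisfies the assumptions of
Theorem \ref{main}. If $p=\binom{r+1}{2}$ with $r\geq 3$, it has type number
at most two, so rigidity criteria that require type number three, as in
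Allendoerfer \cite{Al}, do not apply. To see this, let $Y_1,Y_2,Y_3$ be any
tangent vectors, with $R_1$-components $a_1,a_2,a_3$. We have to show that
the $3p$ covectors $A_i(Y_j,\cdot)$ are dependent. Their $R_3$-components
$a_je_i$ satisfy at least $3r-1$ independent linear relations. These are the
Koszul relations if the $a_j$ are independent, and the general case follows
by semicontinuity. The remaining components lie in a space of dimension
$r+1<3r-1$, and the claim follows.
\end{examples}

\end{document}
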